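# Four variables suffice for Cartesian prime factorization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai, Guo, Gavrilyuk and Ponomarenko proved that the 6-dimensional Weisfeiler–Leman algorithm determines the number of Cartesian prime factors of a connected graph. They also decomposed the coherent configuration of a $\mathrm{WL}_6$-closed connected graph as a tensor product. We give a short elementary proof of both theorems. It lowers the dimension from 6 to the optimal value 3, and it turns the inclusion in the second theorem into an equality. The idea is to treat vertices as rows of the distance matrix. The prime factorization is then generated by three rules, each involving only four vertices.

## 1. Results

Graphs are finite and simple. The *Cartesian product* $X_1\square\cdots\square X_k$ has vertex set $\prod_i V(X_i)$. Two vertices are adjacent if they differ in exactly one coordinate and are adjacent in that coordinate. A *factorization* of a graph identifies it with such a product in which every factor has at least two vertices; $K_1$ is the empty product. A graph with at least two vertices is *prime* if it has no factorization with $k\ge2$.

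A *coherent configuration* on $V$ is a partition of $V^2$ with three properties:

- The diagonal is a union of classes.
- The transpose of a class is a class.
- If $(u,v)$ and $(u',v')$ lie in the same class, there is a permutation $z\mapsto z'$ of $V$ such that $(u,z)$ is always in the class of $(u',z')$, and $(z,v)$ in the class of $(z',v')$.

We write $\mathcal X\le\mathcal Y$ if $\mathcal Y$ refines $\mathcal X$. The *tensor product* of configurations classifies a pair of tuples by the sequence of classes of its coordinate pairs.

Let $\mathrm{WL}(X)$ be the coarsest coherent configuration in which $E(X)$ is a union of classes. Two graphs are *$\mathrm{WL}_m$-equivalent* if the $m$-dimensional Weisfeiler–Leman algorithm does not distinguish them. This algorithm induces a partition $\mathrm{pr}_2\mathrm{WL}_m(X)$ of the pairs of vertices. The graph $X$ is *$\mathrm{WL}_m$-closed* if this partition equals $\mathrm{WL}(X)$.

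**Theorem 1.** *For all $k\ge1$ and $m\ge3$, the property of being a Cartesian product of $k$ connected prime graphs is invariant under $\mathrm{WL}_m$-equivalence.*

**Theorem 2.** *Let $X=X_1\square\cdots\square X_k$ with all $X_i$ connected and prime, and suppose that $X$ is $\mathrm{WL}_m$-closed for some $m\ge3$. Partition the indices into classes $J_1,\dots,J_a$ according to $\mathrm{WL}_2$-equivalence of the factors. Let $X_J$ be the product of the $X_j$ with $j\in J$. Then*

$$\mathrm{WL}(X)=\mathrm{WL}(X_{J_1})\otimes\cdots\otimes\mathrm{WL}(X_{J_a}),\tag{1}$$

*and for each class $J$,*

$$\mathrm{WL}(X_J)=\{\mathrm{WL}(X_j)\}_{j\in J}\uparrow\mathrm{Sym}(|J|).\tag{2}$$

The exponentiation in (2) is recalled in Section 4.

**Previous work.** The best results known to me are those of Cai, Guo, Gavrilyuk and Ponomarenko [4, Theorems 1.1 and 1.2]. They prove both theorems for $m\ge6$, with $\le$ in place of equality in (2). They ask whether 6 can be lowered and whether equality holds.

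Their proof starts from Feder's theorem [6], which describes the prime factorization as the transitive closure of a relation on *edges*. To handle this closure they pass to the 2-extension of $\mathrm{WL}(X)$, a coherent configuration on $V^2$. They compare it with $\mathrm{WL}_6$ using multidimensional coherent configurations, and then analyse its partial parabolics.

**What is new.** We replace that apparatus by one relation on *vertices*, which we characterize from scratch in Proposition 4. The only outside result used in proving the two theorems is the standard correspondence between the Weisfeiler–Leman algorithm and counting logic. Neither Feder's theorem nor uniqueness of prime factorization is assumed. The bound $m\ge3$ and the equality in (2) are also new. Both theorems fail for $m=2$ (Section 5).

**Borrowed ideas.** Representing a point by its distance function is the Fréchet–Kuratowski embedding. Differences of distance functions underlie the Djoković–Winkler relation used in [6, 7]. Rule (R3) below is a metric form of the classical square property of products [8, 10]. The convexity argument in Proposition 4 comes from the standard proof of the Sabidussi–Vizing unique factorization theorem [8, Chapter 6].

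## 2. Three rules generate the prime factorization

Let $X=(V,E)$ be a connected graph with distance $d$. **We identify each vertex $v$ with the function $t\mapsto d(v,t)$.** Thus $V\subseteq\mathbb Z^V$, and vertices can be added and subtracted as vectors. Two facts are immediate.

**(a)** By the triangle inequality, $d(u,v)=\max_t|(u-v)(t)|$. So $d(u,v)$ depends only on the vector $u-v$.

**(b)** If $u\ne v$, the function $u-v$ is negative at $u$ and positive at $v$.

Given a factorization of $X$, call two vertices *aligned* if they differ in at most one coordinate. A *layer* is a set of vertices obtained by letting one coordinate vary and fixing the others. If $d_i$ is the distance in the $i$th factor, then

$$d(u,v)=\sum_i d_i(u_i,v_i).\tag{3}$$

Call a reflexive symmetric relation $\sim$ on $V$ *admissible* if it contains $E$ and obeys the following rules.

- **(R1)** If $x\sim y$ and $u-v=x-y$, then $u\sim v$.
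- **(R2)** If $x\sim y$, $x\ne y$, and each of $u,v$ is related to both $x$ and $y$, then $u\sim v$.
- **(R3)** If $u\sim x\sim v$ and $u+v-x$ is not a vertex, then $u\sim v$.

**Lemma 3.** *The admissible relations are exactly the alignment relations of the factorizations of $X$.*

*Proof.* First take a factorization. By (3) and (b), the function $t\mapsto(u-v)(t)$ depends on the coordinate $t_i$ if and only if $u_i\ne v_i$. This gives (R1). A vertex aligned with two distinct vertices of a layer lies in that layer, which gives (R2). If $u$ and $v$ arise from $x$ by changing two different coordinates, one each, then making both changes produces the vertex $u+v-x$, by (3). This gives (R3).

Conversely, let $\sim$ be admissible. A *clique* will mean a set of pairwise related vertices, and a *line* a maximal clique of size at least two. For distinct related $x,y$, the vertices related to both form a clique by (R2). Hence $x$ and $y$ lie on exactly one line.

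*Step 1. Let $L\ne M$ be lines through $x$, and let $u\in L$. Then $u+y-x$ is a vertex for every $y\in M$, and the function $u-x$ is constant on $M$.*

Put $w=u+y-x$. If $u=x$ or $y=x$, then $w$ is trivially a vertex. Otherwise $u\not\sim y$, since a line containing $x,u,y$ would equal both $L$ and $M$. So $w$ is a vertex by (R3). Since $u-x=w-y$, fact (a) gives

$$(u-x)(y)=(w-y)(y)=d(w,y)=d(u,x),$$

which does not depend on $y$.

*Step 2. Let $x,y$ lie on a line $M$. Translation by $y-x$ maps the other lines through $x$ bijectively onto the other lines through $y$.*

Let $L\ne M$ be a line through $x$. By Step 1 and (R1), the set $L+(y-x)$ is a clique, so it lies in a line $L'$ through $y$. Take $w\ne y$ in this clique. By Step 1, $w-y$ is constant on $M$, so $w\notin M$ by (b). Hence $L'\ne M$.

The same argument now shows that $L'+(x-y)$ is a clique. It contains $L$, so it equals $L$. Thus $L+(y-x)=L'$. By symmetry, translation by $x-y$ gives the inverse map.

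*Step 3. Coordinates.*

Fix a vertex $o$, and let $L_1,\dots,L_k$ be the lines through it. Let $P=X[L_1]\square\cdots\square X[L_k]$, where $X[L]$ denotes the induced subgraph. Define

$$f:V(P)\to\mathbb Z^V,\qquad f(a)=o+\sum_i(a_i-o).$$

By Step 1, the functions $f(a)-f(b)$ and $a_i-b_i$ differ by a constant on $L_i$. So $f(a)=f(b)$ forces $a_i=b_i$ for all $i$, by (b). Thus $f$ is injective.

The images of the $k$ layers through $a$ are the sets $L_i+(f(a)-a_i)$. Call $a$ *good* if $f(a)$ is a vertex and these sets are exactly the lines through it. The tuple $(o,\dots,o)$ is good. If we change one coordinate of $a$ to obtain $b$, then one of the $k$ sets stays fixed and the others are translated by $f(b)-f(a)$. By Step 2, if $a$ is good then so is $b$. Hence every tuple is good.

The image of $f$ is therefore a set of vertices containing every line that meets it. Every edge of $X$ lies on a line and $X$ is connected, so the image is $V$. Thus $f$ is a bijection under which layers correspond to lines.

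Finally, every edge of $P$ lies in a layer and every edge of $X$ on a line. If $a,b$ differ only in coordinate $i$, then $f(a)-f(b)=a_i-b_i$. By (a), $f(a)$ and $f(b)$ are then adjacent exactly when $a_i$ and $b_i$ are. So $f$ is an isomorphism $P\to X$ that carries alignment to $\sim$. ∎

Admissible relations are closed under intersection, so there is a least one.

**Proposition 4.** *The alignment relation of any factorization of $X$ into primes is the least admissible relation.*

*Proof.* By Lemma 3, the least admissible relation $\sim$ is contained in the given alignment relation, and is itself the alignment relation of a factorization $Y_1\square\cdots\square Y_l$. It remains to show that each layer $L$ of the prime factorization is a clique of $\sim$.

By (3), $L$ contains every shortest path between two of its vertices. Now use the $Y$-coordinates. Any vertex obtained by mixing the coordinates of $u,v\in L$ lies on a shortest path from $u$ to $v$, again by (3), and so belongs to $L$. Hence $X[L]$ is the Cartesian product of the subgraphs induced on the projections of $L$ to the $Y_j$. Since $X[L]$ is prime, only one projection has more than one vertex. So $L$ is a clique of $\sim$. ∎

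From now on, "aligned" refers to this relation, and "layer" refers to a factorization into primes.

## 3. Counting logic and the proof of Theorem 1

Let $\mathsf C^r$ be first-order logic of graphs with $r$ reusable variables and the counting quantifiers $\exists^{\ge s}$. The *$\mathsf C^r$-type* of a tuple of at most $r$ vertices is the set of $\mathsf C^r$-formulas it satisfies, sentences included. We use the standard correspondence [3, Theorem 5.2], [9].

> For $m\ge2$, two graphs are $\mathrm{WL}_m$-equivalent if and only if they satisfy the same $\mathsf C^{m+1}$-sentences. The stable colours of the $m$-dimensional algorithm correspond to $\mathsf C^{m+1}$-types. In particular, $\mathrm{pr}_2\mathrm{WL}_m(X)$ partitions pairs by $\mathsf C^{m+1}$-type, and $\mathrm{WL}(X)$ partitions them by $\mathsf C^3$-type.

**Proposition 5.** *For each $n$ there is a $\mathsf C^4$-formula $\lambda_n(u,v)$ that defines alignment in every connected graph with $n$ vertices.*

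*Proof.* The condition $d(u,v)\le s$ is expressed with three variables by the usual recursion

$$\delta_0(u,v):=(u=v),\qquad \delta_{s+1}(u,v):=\delta_s(u,v)\vee\exists t\,\bigl(\delta_s(u,t)\wedge E(t,v)\bigr).$$

Here and below, a formula is applied to other variables by permuting the variable names.

The inner product of two vertices is

$$\langle u,v\rangle=\sum_{0\le i,j<n} ij\cdot\bigl|\{t: d(u,t)=i,\ d(v,t)=j\}\bigr|.$$

For fixed $n$ it has finitely many possible values, and each condition $\langle u,v\rangle=c$ is expressible in $\mathsf C^3$. The equation $u-v=x-y$ says that $\|u-v-x+y\|^2=0$. This is a condition on the inner products of $u,v,x,y$, so it is expressible in $\mathsf C^4$. So is the statement "$u+v-x$ is not a vertex", namely $\neg\exists y\,(y-v=u-x)$.

Thus the hypotheses of (R1)–(R3) need only the variables $u,v,x,y$. If a relation is defined by a $\mathsf C^4$-formula, then so is the relation obtained by adding all pairs forced by one application of a rule. Start from $u=v\vee E(u,v)$ and repeat this $n^2$ times. The rules preserve symmetry, so the result is the least admissible relation. Now apply Proposition 4. ∎

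**Proof of Theorem 1.** Let $X$ be a product of $k$ connected primes, with $n$ vertices, and let $X'$ be $\mathrm{WL}_m$-equivalent to $X$. The two graphs satisfy the same $\mathsf C^4$-sentences. In particular, $X'$ is connected and has $n$ vertices. Factor $X'$ into $k'$ primes.

The graph joining distinct aligned vertices has diameter $k$ in $X$ and diameter $k'$ in $X'$. Its diameter is specified by a $\mathsf C^4$-sentence: use the formulas $\delta_s$ with $\lambda_n$ in place of $E$. Hence $k=k'$. ∎

## 4. Proof of Theorem 2

We use a basic property of counting logic.

**Extension property.** *If tuples $\bar u$ in $X$ and $\bar u'$ in $X'$ have length less than $r$ and the same $\mathsf C^r$-type, then there is a bijection $z\mapsto z'$ from $V(X)$ to $V(X')$ such that $(\bar u,z)$ and $(\bar u',z')$ have the same $\mathsf C^r$-type for all $z$.*

Indeed, only finitely many types occur among the extended tuples. Each is separated from the others by a single formula, and a counting quantifier counts its realizations.

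For vertices $u,v$ of any product $Y=Y_1\square\cdots\square Y_l$, define the multiset

$$\mu(u,v)=\{\!\{\text{the $\mathsf C^3$-type of $(u_i,v_i)$ in $Y_i$}\ :\ 1\le i\le l\}\!\}.$$

Let $\mathcal M(Y_1,\dots,Y_l)$ be the partition of $V(Y)^2$ by the value of $\mu$.

Suppose the $Y_i$ are pairwise $\mathrm{WL}_2$-equivalent. Then the classes of the configurations $\mathrm{WL}(Y_i)$ are matched by their types; these matchings are the edge-preserving algebraic isomorphisms used in [4]. The *exponentiation* $\{\mathrm{WL}(Y_i)\}_i\uparrow\mathrm{Sym}(l)$ is obtained from $\bigotimes_i\mathrm{WL}(Y_i)$ by merging classes whose sequences of types differ by a permutation. In other words, it is $\mathcal M(Y_1,\dots,Y_l)$.

The next lemma is the easy direction, and is essentially in [4].

**Lemma 6.** *For any product $Y=Y_1\square\cdots\square Y_l$,*
$$\mathrm{WL}(Y)\le\mathcal M(Y_1,\dots,Y_l)\le\mathrm{WL}(Y_1)\otimes\cdots\otimes\mathrm{WL}(Y_l).$$

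*Proof.* The second inequality is immediate. For the first, note that $\mu(u,v)$ determines $\mu(v,u)$, and determines whether $u,v$ are equal or adjacent.

If $\mu(u,v)=\mu(u',v')$, choose a permutation $\pi$ such that $(u_i,v_i)$ and $(u'_{\pi(i)},v'_{\pi(i)})$ have the same type for all $i$. The extension property gives bijections $V(Y_i)\to V(Y_{\pi(i)})$. Together they form a permutation $z\mapsto z'$ of $V(Y)$ with $\mu(u,z)=\mu(u',z')$ and $\mu(z,v)=\mu(z',v')$. So $\mathcal M$ is a coherent configuration in which $E(Y)$ is a union of classes. ∎

Now let $X=X_1\square\cdots\square X_k$ have connected prime factors. Write $\bar u\equiv\bar u'$ if two tuples have the same $\mathsf C^4$-type in $X$. Such tuples have the same distances between corresponding entries and, by Proposition 5, the same alignments. In the next lemma, three variables work inside a layer while the fourth keeps track of the layer.

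**Lemma 7.** *Let $L,L'$ be layers, and let $\bar u\in L^4$ and $\bar u'\in L'^4$ be nonconstant tuples with $\bar u\equiv\bar u'$. Then $(u_1,u_2,u_3)$ has the same $\mathsf C^3$-type in $X[L]$ as $(u_1',u_2',u_3')$ has in $X[L']$.*

*Proof.* We use induction on a formula $\varphi(x_1,x_2,x_3)$, for all such tuples at once. Atomic formulas and Boolean connectives are immediate. By symmetry it remains to treat $\varphi=\exists^{\ge s}x_3\,\psi$.

We may assume that $u_1,u_2,u_4$ are not all equal. Otherwise swap the third and fourth entries in both tuples, which does not affect $\varphi$ since $x_3$ is not free in it. Now $L$ is exactly the set of vertices aligned with all of $u_1,u_2,u_4$, and likewise for $L'$.

The extension property gives a permutation $z\mapsto z'$ of $V(X)$ with
$$(u_1,u_2,z,u_4)\equiv(u_1',u_2',z',u_4').$$
It therefore maps $L$ onto $L'$. For $z\in L$ the induction hypothesis applies to the displayed tuples. So $\psi$ has equally many witnesses in $X[L]$ and in $X[L']$. ∎

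**Lemma 8.** *If $(u,v)\equiv(u',v')$, then $\mu(u,v)=\mu(u',v')$. That is, $\mathcal M(X_1,\dots,X_k)\le\mathrm{pr}_2\mathrm{WL}_3(X)$.*

*Proof.* Each vertex $w\ne u$ aligned with $u$ differs from $u$ in a single coordinate $i$. Label $w$ with the $\mathsf C^3$-type of $(u_i,v_i)$ in $X_i$. Equivalently, the label is the $\mathsf C^3$-type of $(u,p)$ in $X[L]$, where $L$ is the layer through $u$ and $w$, and $p$ is the vertex of $L$ with $p_i=v_i$. By (3), $p$ is the unique vertex of $L$ nearest to $v$. Define labels for $(u',v')$ in the same way.

Take a permutation $w\mapsto w'$ with $(u,v,w)\equiv(u',v',w')$. It maps the labelled vertices for $(u,v)$ onto those for $(u',v')$. We claim that it preserves labels.

Fix a labelled $w$, and let $L',p'$ be defined from $u',v',w'$ as above. Extend once more, to a permutation $z\mapsto z'$ with $(u,v,w,z)\equiv(u',v',w',z')$. It maps $L$ onto $L'$ and satisfies $d(v,z)=d(v',z')$, so it sends $p$ to $p'$. Hence $(u,p,p,w)\equiv(u',p',p',w')$, and Lemma 7 proves the claim.

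A type $\tau$ determines the order $n_\tau\ge2$ of any factor in which it occurs. The number of vertices labelled $\tau$ is $n_\tau-1$ times the multiplicity of $\tau$ in $\mu(u,v)$. The same holds for $(u',v')$, so the multiplicities agree. ∎

**Proof of Theorem 2.** A $\mathsf C^3$-type determines the $\mathrm{WL}_2$-equivalence class of the graph in which it occurs. So $\mu(u,v)$ splits uniquely into the multisets contributed by $J_1,\dots,J_a$. This gives the equality in the following chain:

$$\mathrm{WL}(X)\ \le\ \bigotimes_{h=1}^a\mathrm{WL}(X_{J_h})\ \le\ \bigotimes_{h=1}^a\mathcal M(X_j:j\in J_h)\ =\ \mathcal M(X_1,\dots,X_k)\ \le\ \mathrm{pr}_2\mathrm{WL}_m(X).$$

The first two inequalities follow from Lemma 6, and the last from Lemma 8 and $m\ge3$.

Since $X$ is $\mathrm{WL}_m$-closed, the two ends coincide, so equality holds throughout. The first equality is (1). In the second, each factor on the right refines the corresponding factor on the left. Comparing numbers of classes shows that corresponding factors are equal, which is (2). ∎

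## 5. Two remarks

**Dimension 3 is optimal.** Let $S$ be the Shrikhande graph. Its vertex neighbourhoods are 6-cycles, while neighbourhoods in a nontrivial connected product are disconnected. So $S$ is prime. It is strongly regular with the same parameters as $K_4\square K_4$, hence $\mathrm{WL}_2$-equivalent to it. Thus Theorem 1 fails for $m=2$, as observed in [4].

Every graph is $\mathrm{WL}_2$-closed. The Doob graphs $S\square K_4$ and $S\square S$ are distance-regular of diameters 3 and 4 [2, §9.2B], so their coherent configurations have 4 and 5 classes (compare [1]). Formula (1) would give 6 classes for the first graph, and formula (2) would give 6 for the second. So both conclusions of Theorem 2 fail for $m=2$.

**The 2-closed variant is also covered.** It is remarked in [4] that their second theorem only needs $\mathrm{WL}(X)$ to be *2-closed*. This means that the class of $(u,v)$ in $\mathrm{WL}(X)$ determines the class of $((u,u),(v,v))$ in the 2-extension. That hypothesis implies ours, as follows.

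For $x,y\in V^2$, the class of $(x,y)$ in the 2-extension determines all equalities and adjacencies among $x_1,x_2,y_1,y_2$ [5, Theorem 3.5.7]. Apply the third axiom of coherent configurations to the points of $V^2$ that share a given coordinate with $x$ or with $y$. It shows that the class of $(x,y)$ determines the multiset of classes obtained by letting any one of the four entries range over $V$. By induction on formulas, the class determines the $\mathsf C^4$-type of $(x_1,x_2,y_1,y_2)$. Hence, if $\mathrm{WL}(X)$ is 2-closed, then $X$ is $\mathrm{WL}_3$-closed.
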